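# Probability distributions on posets and abstract networks: Bellman's principle in place of the conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahan, Amin and Jaillet showed that prescribed marginals on a poset can be realized by a random set that meets every maximal chain with a prescribed probability. They assume the obvious necessary inequalities and a conservation law. Matuschke extended this to Hoffman's abstract networks and, separately, to supermodular requirements. We prove one theorem that contains these results and assumes only a form of Bellman's principle of optimality. It represents each element by a single interval, respects integrality, and tolerates errors in the hypothesis. If $n$ marginals are positive, it uses at most $2n-1$ nonempty sets, which is optimal; the previous bound under Hoffman's law was quadratic. We also prove a converse: Bellman's principle characterizes the requirements that have order-respecting interval solutions under all affine perturbations. Finally, we show that the corresponding existence theorem for lattice polyhedra is false without its monotonicity assumption.

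## 1. The problem and previous results

Let $E$ be a nonempty finite set and $\mathcal P$ a nonempty family of subsets of $E$, called *members*. We are given *requirements* $\pi:\mathcal P\to\mathbb R$ and *marginals* $\rho\in\mathbb R_{\ge0}^E$. For a vector $x$, write $x(P)=\sum_{e\in P}x_e$. A *decomposition* is a random set $S\subseteq E$ such that

$$\Pr[e\in S]=\rho_e\quad(e\in E),\qquad \Pr[S\cap P\ne\emptyset]\ge\pi(P)\quad(P\in\mathcal P).$$

A decomposition can exist only if $\rho\le1$, $\pi\le1$ and

$$\rho(P)\ge\pi(P)\qquad(P\in\mathcal P).\tag{$\star$}$$

A member is *tight* if equality holds in $(\star)$. Put

$$W^*=\max\Bigl\{\max_e\rho_e,\ \max_P\pi(P)\Bigr\}.$$

Except in Section 7, each member $P$ carries a linear order $<_P$. Different members may order their common elements differently. For $e\in P$, the symbols $P_{<e},P_{\le e},P_{\ge e},P_{>e}$ denote the corresponding parts of $P$.

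**The theorem of Dahan, Amin and Jaillet** [3, Theorems 1 and 2]. Let $\mathcal P$ be the family of maximal chains of a poset, and put $P\times_eQ=P_{\le e}\cup Q_{\ge e}$. Assume the conservation law

$$\pi(P\times_eQ)+\pi(Q\times_eP)=\pi(P)+\pi(Q)\qquad(e\in P\cap Q).\tag{C}$$

If $(\star)$ holds and $W^*\le1$, then there is a decomposition with $\Pr[S\ne\emptyset]=W^*$.

The strongest extensions I know of are due to Matuschke.

**Affine requirements** [6]. Condition $(\star)$ is sufficient for all requirements $\pi(P)=1-\mu(P)$ with $\mu\in[0,1]^E$ if and only if $\mathcal P$ has the weak max-flow/min-cut property. For such requirements on abstract networks, shortest-path distances give a solution by intervals, with at most $2|E|+1$ sets. On posets, (C) reduces to the affine case; see also [2].

**Non-affine requirements** [7]. Condition $(\star)$ is sufficient in each of the following cases.

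1. *Hoffman's weak conservation law* [4] holds: for all members $P,Q$ and $e\in P\cap Q$, there are members $R\subseteq P_{\le e}\cup Q_{\ge e}$ and $R'\subseteq Q_{\le e}\cup P_{\ge e}$ with $\pi(R)+\pi(R')\ge\pi(P)+\pi(Q)$.
2. $\mathcal P=2^E$ and $\pi$ is supermodular.
3. $(\star)$ defines a Hoffman–Schwartz lattice polyhedron [5] and $\pi$ is monotone on the lattice.
4. $\mathcal P$ is a balanced hypergraph.

Case 1 is the direct generalization of [3]. In cases 1 and 2, the algorithm of [7] takes up to $\binom{|E|}{2}+|E|$ iterations. Each iteration adds one set, whose weight is found with up to $|E|$ calls to an optimization oracle.

An integer counterpart of case 2 is Schrijver's supermodular colouring theorem [8].

## 2. New results

For a vector of *tolls* $v\in\mathbb R^E$, put $\pi^v(P)=\pi(P)-v(P)$. A member is *$v$-optimal* if it maximizes $\pi^v$.

**Definition.** *Bellman's principle holds at $v$ with error $\varepsilon\ge0$* if, for every $v$-optimal $P$, every member $Q$ and every $e\in P\cap Q$, there is a member

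$$R\subseteq P_{\le e}\cup Q_{\ge e}\qquad\text{with}\qquad \pi^v(R)\ge\pi^v(Q)-\varepsilon .$$

If no error is mentioned, then $\varepsilon=0$. The principle then says that nothing is lost by reaching $e$ along an optimal member.

A *schedule of length $W$* assigns to each $e$ an interval $I_e\subseteq[0,W)$ of length $\rho_e$, closed on the left and open on the right. Write $I(C)=\bigcup_{e\in C}I_e$, and let $\lambda$ be Lebesgue measure.

- The schedule is *feasible* if $\lambda(I(C))\ge\pi(C)$ for every member $C$.
- It is *ordered* if $I_a$ lies entirely to the left of $I_b$ whenever $\rho_a,\rho_b>0$ and $a<_Cb$ in some tight member $C$.

**Theorem 1.** *Let $\rho\ge0$ satisfy $(\star)$, let $n$ be the number of its positive entries, and let $W\ge W^*$. Suppose that Bellman's principle holds with error $\varepsilon$ at every $v$ with $0\le v\le\rho$. Then there is a schedule of length $W$ such that*

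$$\lambda(I(C))\ge\pi(C)-\varepsilon(|C|-1)\qquad\text{for every nonempty }C\in\mathcal P.$$

*Moreover:*

1. *If $\varepsilon=0$, the schedule is feasible and ordered.*
2. *If $\pi$, $\rho$ and $W$ are integral, all endpoints are integers.*
3. *The schedule can be computed with polynomially many arithmetic operations and at most $2n+1$ calls to an oracle that, given $u\in[0,W]^E$, returns a $u$-optimal member with its order and requirement.*

**Corollary 2.** *Assume the hypotheses of Theorem 1, with $\varepsilon=0$, $\rho\le1$ and $n\ge1$.*

1. *If $\pi\le1$, there is a decomposition with $\Pr[S\ne\emptyset]=W^*$ that uses at most $2n-1$ nonempty sets. If all values of $\pi$ and $\rho$ are multiples of $1/N$ for a positive integer $N$, so are all its probabilities.*
2. *If $\pi\le k$ for a positive integer $k$, there is a random set $S$ with marginals $\rho$ such that $\mathbb E\min\{k,|S\cap C|\}\ge\pi(C)$ for every member $C$.*

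The hypothesis follows from a finite exchange condition.

**Proposition 3.** *Suppose that for all members $P,Q$ and $e\in P\cap Q$ there are members $R,R'$ with*

$$R\subseteq P_{\le e}\cup Q_{\ge e},\qquad \mathbf 1_R+\mathbf 1_{R'}\le\mathbf 1_P+\mathbf 1_Q,\qquad \pi(R)+\pi(R')\ge\pi(P)+\pi(Q)-\varepsilon.\tag{X}$$

*Then Bellman's principle holds with error $\varepsilon$ at every $v\ge0$. Condition (X) with $\varepsilon=0$ holds under (C), under Hoffman's law, and for intersecting supermodular functions. It also holds for systems in none of these classes.*

Thus Theorem 1 contains the theorem of [3] and cases 1 and 2 of [7], under a strictly weaker hypothesis. Under Hoffman's law it improves the bound on the number of sets from quadratic to $2n-1$, and the bound on oracle calls from cubic to $2n+1$. The interval form, the integrality and Corollary 2(2) are also new under Hoffman's law; intervals were previously available for affine requirements [6]. In the original setting of maximal chains, the theorem applies to every $\pi$, with $\varepsilon$ the largest violation of (C).

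The next result is a converse. An *affine perturbation* of $\pi$ is a function $\pi^w+c$ with $w\in\mathbb R^E$ and $c\in\mathbb R$. The conservation law (C) is invariant under such perturbations.

**Theorem 4.** *The following are equivalent.*

- **(a)** *For every affine perturbation $\pi'$ of $\pi$ and every $\rho\ge0$ satisfying $(\star)$ for $\pi'$, there is an ordered feasible schedule of length $W^*(\pi',\rho)$.*
- **(b)** *For every $w\in\mathbb R^E$, if $P,Q$ are $w$-optimal and $a<_Pe<_Qb$, then some $w$-optimal $R$ has $a<_Re<_Rb$.*
- **(c)** *Bellman's principle holds at every $v\in\mathbb R^E$.*

*If these conditions hold, all the orders $<_P$ are restrictions of one partial order. Furthermore, for every $\rho\ge0$ satisfying $(\star)$, a feasible schedule of length $W^*$ is given by*

$$I_e=[\,b_e-\rho_e,\ b_e),\qquad b_e=\max\Bigl\{\rho_e,\ \max_{P\ni e}\bigl(\pi(P)-\rho(P_{<e})\bigr)\Bigr\}.\tag{1}$$

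*If $\mathcal P$ is the family of all maximal chains of a poset, then (a)–(c) are equivalent to (C).*

Section 6 shows that the bound $2n-1$ is exact and that the error term is optimal up to a constant factor. Section 7 shows that monotonicity cannot be dropped from case 3 of [7].

**Scope.** I do not claim to subsume the max-flow/min-cut characterization in [6], cases 3 and 4 of [7], or the two-function theorem of [8]. No theorem producing intervals could cover all of these. For example, take the balanced family $\{x,y,z\},\{x,x'\},\{y,y'\},\{z,z'\}$ with $\pi\equiv1$. Give $x,y,z$ marginal $1/3$ and the other elements marginal $2/3$. In a feasible schedule of length 1, one of $I_x,I_y,I_z$ would be the middle third. Its complement would have to be an interval, which is impossible.

## 3. Proof of Theorem 1 and Corollary 2

The representation by intervals comes from the affine case in [6]. Selecting first elements is a feature of the algorithms in [3, 7]. Here an element is started only when some member can wait no longer, and it is never interrupted.

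### The algorithm

We maintain a clock $t$. Each element is *waiting*, *active* or *finished*. Let $A$ and $F$ be the sets of active and finished elements. Initially $t=0$, $A=\emptyset$ and $F=\{e:\rho_e=0\}$. An element started at time $\alpha_e$ stays active until time $\alpha_e+\rho_e$. The *progress vector* is

$$v_e=\begin{cases}0&\text{if $e$ is waiting,}\\ t-\alpha_e&\text{if }e\in A,\\ \rho_e&\text{if }e\in F.\end{cases}$$

While $t<W$, perform the following round.

1. Put $u_e=W$ for $e\in A$ and $u_e=v_e$ otherwise. Obtain a $u$-optimal member $P$, and put
$$s=W-\pi^u(P),\qquad t'=\min\bigl(\{W\}\cup\{\alpha_e+\rho_e:e\in A\}\bigr).$$
2. If $s<t'$, advance the clock to $s$ and start the first element of $P\setminus F$.
3. Otherwise, advance the clock to $t'$ and finish all active elements with $\alpha_e+\rho_e=t'$.

Throughout, $0\le v\le\rho$.

### The algorithm is well defined

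We prove along the way the invariant

$$\pi^v(Q)\le W-t\qquad(Q\in\mathcal P).\tag{2}$$

It holds initially. Suppose it holds at the start of a round. Since $u\ge v$, it gives $s\ge t$, so the clock does not move backwards.

The clock now advances to $\min\{s,t'\}$. If $Q$ meets $A$, then $\pi^v(Q)$ decreases at rate at least 1. If $Q$ misses $A$, then $\pi^v(Q)=\pi^u(Q)\le W-s$ throughout. So (2) is preserved.

In step 2 we have $\pi^u(P)=W-s>0$. Since $\pi(P)\le W$, the member $P$ misses $A$. Hence $\pi^v(P)=W-s>0$, and $(\star)$ gives $P\not\subseteq F$. So the first element $e$ of $P\setminus F$ exists and is waiting. By (2), at the moment when $e$ starts,

$$P\text{ is $v$-optimal}\qquad\text{and}\qquad P_{<e}\subseteq F.\tag{3}$$

Every round except possibly the last starts or finishes an element with positive marginal. Hence there are at most $2n+1$ rounds.

Let $J_e\subseteq[0,W)$ be the possibly empty interval during which $e$ was active. Put $I_e=J_e$ if $e$ is finished at the end, and $I_e=[W-\rho_e,W)$ otherwise. This is a schedule, and $J_e\subseteq I_e$. For integral data, induction shows that every round ends at an integer time. This proves assertions 2 and 3.

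### The covering bound

Fix a nonempty member $C$. Let $\ell$ be the amount of time so far during which some element of $C$ has been active.

For the analysis we maintain an auxiliary member $Q$, initially $C$, which is replaced from time to time. Let $r$ be the number of replacements so far. We maintain three properties:

- **(Q1)** $Q\setminus F\subseteq C$.
- **(Q2)** Any active element of $Q$ is the first element of $Q\setminus F$.
- **(Q3)** $\pi^v(Q)\ge\pi(C)-\ell-r\varepsilon$.

They hold initially.

*The clock advances.* By (Q2), $\pi^v(Q)$ decreases at rate at most 1. By (Q1), it decreases only while $\ell$ increases at rate 1. So (Q3) is preserved.

*Elements finish.* This clearly preserves all three properties.

*An element $e$ starts.* Let $P$ be as in (3). If $e\notin Q$, nothing changes. If $e$ is the first element of $Q\setminus F$, then $Q$ had no active element before, so (Q2) still holds.

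Otherwise, apply Bellman's principle at $v$ to $P,Q,e$. By (3), the resulting member $R$ satisfies

$$R\setminus F\subseteq Q_{\ge e}\setminus F,\qquad \pi^v(R)\ge\pi^v(Q)-\varepsilon .$$

Replace $Q$ by $R$. This preserves (Q1) and (Q3). It removes the first element of $Q\setminus F$ and adds no unfinished element. In particular, $e$ is now the only element of $Q$ that can be active.

The order of the new member need not agree with the old order. We therefore repeat the replacement until either $e\notin Q$ or $e$ is the first element of $Q\setminus F$. This terminates because $Q\setminus F$ shrinks each time. Property (Q2) then holds again.

During the whole run, $|Q\setminus F|$ never increases. A replacement happens only when this number is at least 2, and it decreases the number. Hence $r\le|C|-1$. At time $W$, (2) gives $\pi^v(Q)\le0$. So (Q3) yields

$$\lambda(I(C))\ge\ell\ge\pi(C)-\varepsilon(|C|-1).$$

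If $\emptyset$ is a member, then $\pi(\emptyset)\le0$ by $(\star)$. Thus the schedule is feasible when $\varepsilon=0$.

### The schedule is ordered

Let $\varepsilon=0$ and let $C$ be tight. We have

$$\sum_{e\in C}\lambda(J_e)\ge\ell\ge\pi(C)=\rho(C),$$

so $I_e=J_e$ for all $e\in C$.

Suppose that $e\in C$ starts while some $a<_Ce$ is unfinished. Then $v_a<\rho_a$. By (3) and Bellman's principle with $Q=C$, there is a member $R$ with $R\setminus F\subseteq C\setminus\{a\}$ and

$$\pi^v(R)\ge\pi^v(C)=(\rho-v)(C)>(\rho-v)(R).$$

This says that $\pi(R)>\rho(R)$, contrary to $(\star)$. Theorem 1 is proved. ∎

### Proof of Corollary 2

Let $\tau$ be uniform on $[0,1)$.

(1) Take $W=W^*$ and $S=\{e:\tau\in I_e\}$. This is a decomposition with $\Pr[S\ne\emptyset]\le W^*$, and the reverse inequality holds for every decomposition. The nonempty intervals have at most $2n$ endpoints, so $S$ takes at most $2n-1$ nonempty values. The last statement follows by scaling all data by $N$.

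(2) Take $W=k$ and $S=\{e:I_e\cap(\tau+\mathbb Z)\ne\emptyset\}$. Each $I_e$ contains at most one point of $\tau+\mathbb Z$, and contains one with probability $\rho_e$. Therefore

$$|I(C)\cap(\tau+\mathbb Z)|\le\min\{k,|S\cap C|\}.$$

The left side has expectation $\lambda(I(C))\ge\pi(C)$. ∎

## 4. Proof of Proposition 3

For $v\ge0$, condition (X) gives

$$\pi^v(R)+\pi^v(R')\ge\pi^v(P)+\pi^v(Q)-\varepsilon .$$

If $P$ is $v$-optimal, then $\pi^v(R')\le\pi^v(P)$, and Bellman's principle follows.

*Hoffman's law.* Take the members $R,R'$ that the law provides. An element of $P\setminus Q$ lies in only one of $P_{\le e}$ and $P_{\ge e}$, so it lies in at most one of $R,R'$. The same holds for $Q\setminus P$. Hence $\mathbf 1_R+\mathbf 1_{R'}\le\mathbf 1_P+\mathbf 1_Q$. The law (C) is a special case.

*Intersecting supermodular functions.* Here, whenever $P\cap Q\ne\emptyset$, the sets $P\cap Q$ and $P\cup Q$ are members and

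$$\pi(P\cap Q)+\pi(P\cup Q)\ge\pi(P)+\pi(Q).$$

Order all members by one linear order of $E$, and take $R=P\cap Q$ and $R'=P\cup Q$.

*Further systems.* Take a poset with a requirement $\pi_0$ satisfying (C). Directly after each element $x$, insert a linearly ordered block $B_x$ of new elements, and choose a supermodular function $f_x$ on $2^{B_x}$. The members are the sets $C\cup\bigcup_{x\in C}A_x$, where $C$ is a maximal chain of the original poset and $A_x\subseteq B_x$. The requirement of such a member is

$$\pi_0(C)+\sum_{x\in C}f_x(A_x).$$

Suppose two members share an element $e\in\{x\}\cup B_x$. Exchange their parts after the block $B_x$. Within $B_x$, give $R$ the intersection of their two subsets and give $R'$ the union. This verifies (X).

If the poset has two distinct intersecting maximal chains, this family is not closed under unions of intersecting members. Suppose also that some block has $|B_x|=3$ and $f_x(A)=|A|^2$. Then Hoffman's law fails for every choice of orders. Indeed, take a maximal chain $C\ni x$ and put $P=C\cup B_x$. Let $e$ be the middle element of $B_x$ in $<_P$, and put $Q=C\cup\{e\}$. Each of the members $R,R'$ allowed by Hoffman's law consists of $C$ and at most two elements of $B_x$, and $4+4<9+1$. ∎

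## 5. Proof of Theorem 4

### (c) implies (a)

Bellman's principle for $\pi^w+c$ at $v$ is Bellman's principle for $\pi$ at $v+w$. Apply Theorem 1.

### (a) implies (b)

Let $w,P,Q,a,e,b$ be as in (b). Put

$$\rho=\mathbf 1_{\{a,e,b\}},\qquad \pi'(R)=\rho(R)+\pi^w(R)-\max_{R'\in\mathcal P}\pi^w(R').$$

Then $\pi'$ is an affine perturbation of $\pi$, condition $(\star)$ holds, and the tight members are exactly the $w$-optimal ones.

In the ordered schedule given by (a), $I_a$ precedes $I_e$ and $I_e$ precedes $I_b$. Hence $a\ne b$ and $W^*(\pi',\rho)\ge3$. So some member $R$ has $\pi'(R)\ge3$. This member contains $a,e,b$ and is tight. As the schedule is ordered, $a<_Re<_Rb$.

### (b) implies (c)

**Step 1: the orders agree.** Suppose that $a<_Pb$ and $b<_Qa$. Choose tolls for which $P$ is optimal, namely very negative on $P$ and very positive elsewhere. Do the same for $Q$. By lowering coordinates $a$ and $b$ in both vectors, we may assume that along the whole segment joining them, every optimal member contains $a$ and $b$.

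Consider the points of the segment at which some optimal member has $a$ before $b$, and those at which some optimal member has $b$ before $a$. These are two nonempty closed sets covering the segment, so they intersect. At a common point, (b) gives $a<_Rb<_Ra$, which is impossible.

Consequently, for each $e\in\bigcup\mathcal P$, the sets

$$L_e=\bigcup_{P\ni e}P_{<e},\qquad U_e=\bigcup_{P\ni e}P_{>e}$$

are disjoint.

**Step 2: increasing differences.** For $x\in\mathbb R^{L_e}$ and $y\in\mathbb R^{U_e}$, define

$$g_e(x,y)=\max_{P\ni e}\bigl(\pi(P)-x(P_{<e})-y(P_{>e})\bigr).$$

We claim that, for $x\le x'$ and $y\le y'$,

$$g_e(x',y)-g_e(x',y')\le g_e(x,y)-g_e(x,y').\tag{4}$$

By telescoping, it suffices to vary one coordinate $a\in L_e$ and one coordinate $b\in U_e$. As a function of these two coordinates, $g_e$ has the form

$$G(p,q)=\max_{i,j\in\{0,1\}}(c_{ij}-ip-jq),\qquad c_{ij}\in\mathbb R\cup\{-\infty\},$$

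where $i$ and $j$ record whether the member contains $a$ and $b$. We first show that

$$c_{00}+c_{11}\ge c_{10}+c_{01}.\tag{5}$$

If (5) fails, then $c_{10}$ and $c_{01}$ are finite, and there is a real $\theta$ with $c_{00}<\theta<c_{10}+c_{01}-c_{11}$. At $p=c_{10}-\theta$ and $q=c_{01}-\theta$, the maximum is attained exactly by the types $10$ and $01$. Give $e$ a sufficiently negative toll, so that all optimal members contain $e$. Then one optimal member contains $a,e$, another contains $e,b$, and none contains all three. This contradicts (b).

The rest is a standard lattice argument [9]. Let $p\le p'$ and $q\le q'$. Let $(i,j)$ attain $G(p,q')$, and let $(i',j')$ attain $G(p',q)$. Bound $G(p,q)$ from below using the componentwise maximum of these two pairs, and bound $G(p',q')$ using their componentwise minimum. By (5), this gives

$$G(p,q)+G(p',q')\ge G(p,q')+G(p',q),$$

which proves (4).

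Since $a\in L_e$ and $b\in U_e$, inequality (5) also forces $c_{11}>-\infty$. So some member contains $a,e,b$, necessarily in this order. The relation "$a$ precedes $b$ in some member" is therefore transitive. It is the partial order asserted in the theorem.

**Step 3: Bellman's principle.** Let $P$ be $v$-optimal and let $e\in P\cap Q$. Let $x,y$ be the restrictions of $v$ to $L_e,U_e$. For large $M$, put

$$x'=x+M\mathbf 1_{L_e\setminus P},\qquad y'=y+M\mathbf 1_{U_e\setminus Q}.$$

Optimality of $P$ gives $g_e(x',y)=g_e(x,y)$. Hence, by (4),

$$g_e(x',y')\ge g_e(x,y')\ge\pi^v(Q)+v_e .$$

For large $M$, a member $R$ attaining $g_e(x',y')$ therefore contains no element whose toll was raised. So $R\subseteq P_{\le e}\cup Q_{\ge e}$ and $\pi^v(R)\ge\pi^v(Q)$. This proves (c).

### The formula (1)

The intervals in (1) lie in $[0,W^*)$ and have the right lengths. Fix a nonempty member $C$. For $e\in C$, define

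$$\beta_e=\max_{P\ni e}\bigl(\pi(P)-\rho(P_{<e})\bigr),\qquad \psi_e=\max_{\substack{Q\ni e\\ Q_{>e}\subseteq C}}\bigl(\pi(Q)-\rho(Q_{<e})\bigr),$$

and put $\gamma_e=\beta_e-\psi_e\ge0$. We show by backward induction along $C$ that

$$\lambda\bigl([0,\beta_e)\setminus I(C)\bigr)\le\gamma_e.\tag{6}$$

Note that $I_e$ covers the nonnegative part of $[\beta_e-\rho_e,\beta_e)$.

Let $Q$ attain $\psi_e$. If $e$ is the last element of $Q$, then $(\star)$ gives $\psi_e\le\rho_e$. The left side of (6) is then at most $\max\{0,\beta_e-\rho_e\}\le\gamma_e$.

Otherwise, let $f$ be the successor of $e$ in $Q$. Then $f\in C_{>e}$ and $\psi_f\ge\psi_e-\rho_e$. By induction, the left side of (6) is at most

$$\gamma_f+\max\{0,\beta_e-\rho_e-\beta_f\}=\max\{\gamma_f,\ \beta_e-\rho_e-\psi_f\}\le\max\{\gamma_f,\gamma_e\}.$$

It remains to show that $\gamma_f\le\gamma_e$. Apply (4) at $f$ with the following vectors:

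- $y=0$ and $y'=M\mathbf 1_{U_f\setminus C}$;
- $x'=\rho$ on $L_f$;
- $x=\rho$ on $L_e$, $x_e=-M$, and $x=0$ on the rest of $L_f$.

For large $M$, the left side of (4) equals $\gamma_f$. The maximum $g_f(x,y)$ is attained by a member containing $e$, so it is at most $\beta_e+M$. The member $Q$ shows that $g_f(x,y')\ge\psi_e+M$. Thus the right side of (4) is at most $\gamma_e$, and (6) follows.

For the first element $e$ of $C$, (6) gives

$$\lambda(I(C))\ge\beta_e-\gamma_e=\psi_e\ge\pi(C).$$

### Maximal chains

If $\pi$ satisfies (C), then so does $\pi^v$ for every real $v$. So (c) holds with $R=P\times_eQ$.

Conversely, assume (b), and let $P,Q$ be maximal chains through $e$. Apply (4) with

$$x=-M\mathbf 1_{P_{<e}},\quad y=-M\mathbf 1_{P_{>e}},\quad x'=M\mathbf 1_{L_e\setminus Q},\quad y'=M\mathbf 1_{U_e\setminus Q}.$$

Among maximal chains through $e$, no part below $e$ properly contains another, and the same holds above $e$. So for large $M$, the maxima at $(x,y)$, $(x',y')$, $(x,y')$ and $(x',y)$ are attained by $P$, $Q$, $P\times_eQ$ and $Q\times_eP$, respectively. The terms involving $M$ cancel, leaving

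$$\pi(P\times_eQ)+\pi(Q\times_eP)\le\pi(P)+\pi(Q).$$

Applying this inequality to the two spliced chains gives the reverse inequality. So (C) holds. ∎

## 6. Sharpness

Both examples lie in the original setting of maximal chains, with $\pi,\rho\le1$.

**Proposition 5.**

1. *For every $n\ge3$, there is an instance satisfying (C) and $(\star)$, with $n$ positive marginals, in which every decomposition uses at least $2n-1$ nonempty sets.*
2. *For every integer $m\ge1$, there is an instance that satisfies $(\star)$, violates (C) by at most $\varepsilon=1/m$, and has the following property. For every random set $S$ with marginals $\rho$, some maximal chain $C$ has $|C|=3m$ and*
$$\Pr[S\cap C\ne\emptyset]\le\pi(C)-\varepsilon|C|/18.$$

*Proof of 1.* Put $m=n-2$. Take the poset with three levels

$$\{a,a'\}<\{e_0,e_1,\dots,e_m\}<\{b,b'\},$$

where elements of different levels are always comparable. Choose positive numbers $p,q,h,x_i,y_i$ for $1\le i\le m$, linearly independent over $\mathbb Q$, with $p+q+h=1$, $x_i<p$ and $y_i<q$. Put

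$$\rho_a=p,\qquad\rho_b=q,\qquad\rho_{e_i}=x_i+h+y_i\quad(i\ge1).$$

All other marginals are zero.

For chains through $e_0$, put $\pi(C)=\rho(C)$. For chains through $e_i$ with $i\ge1$, put $\pi(C)=\xi+h+\eta$. Here $\xi=p$ if $a\in C$ and $\xi=x_i$ otherwise. Similarly, $\eta=q$ if $b\in C$ and $\eta=y_i$ otherwise. Conditions (C) and $(\star)$ are immediate.

In a decomposition, let $A,B,H_i$ be the events $a\in S$, $b\in S$ and $e_i\in S$. We ignore null events. The chain $\{a,e_0,b\}$ forces $A\cap B=\emptyset$. For $i\ge1$, the chain $\{a,e_i,b\}$ forces $H_i$ to contain the complement of $A\cup B$, which has probability $h$. The chains $\{a',e_i,b\}$ and $\{a,e_i,b'\}$ then give

$$\Pr[H_i\cap A]\ge x_i,\qquad\Pr[H_i\cap B]\ge y_i.$$

By the value of $\rho_{e_i}$, both are equalities.

So each of the $2m+3$ numbers $p,q,h,x_i,y_i$ is a sum of probabilities of nonempty sets. Their linear independence requires at least $2m+3=2n-1$ such sets.

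*Proof of 2.* Take $3m$ levels, again with elements of different levels comparable. Each level has a *marked* element with marginal $1/(2m)$ and an unmarked element with marginal 0. Group the levels into $m$ consecutive triples. Let $\pi(C)$ be $1/m$ times the number of triples in which $C$ has at least two marked elements.

Condition $(\star)$ holds. When two chains are spliced at $e$, only the triple containing $e$ can contribute to a violation of (C), and only if $e$ lies in its middle level. With the middle element fixed, the contribution of that triple to $\pi$ is $1/m$ times the AND or the OR of two bits. So the violation is at most $1/m$.

Choose a maximal chain $C$, independently of $S$, by taking two uniformly random marked elements in each triple. Then $\pi(C)=1$. A fixed set $T$ of marked elements misses $C$ with probability at least $(2-|T|)/3$. Since $\mathbb E|S|=3/2$, the set $S$ misses $C$ with probability at least $1/6$. The same therefore holds for some fixed choice of $C$. Finally, $1/6=\varepsilon|C|/18$. ∎

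## 7. Lattice polyhedra need monotonicity

Let $\mathcal P\subseteq2^E$ be a lattice under an order $\preceq$. The Hoffman–Schwartz conditions are:

- $\mathbf 1_{P\vee Q}+\mathbf 1_{P\wedge Q}\le\mathbf 1_P+\mathbf 1_Q$;
- $P\cap R\subseteq Q$ whenever $P\preceq Q\preceq R$;
- $\pi(P\vee Q)+\pi(P\wedge Q)\ge\pi(P)+\pi(Q)$.

Like Hoffman's law, they make the system consisting of $(\star)$ and $\rho\ge0$ totally dual integral [4, 5]. Matuschke [7] proved that decompositions exist if $\pi$ is also monotone in $\preceq$. The next result shows that this extra assumption cannot be removed. In particular, total dual integrality cannot replace Bellman's principle in Corollary 2.

**Theorem 6.** *There is a system on six elements that satisfies the Hoffman–Schwartz conditions, with $0\le\pi\le1$, for which $\rho\equiv1/3$ satisfies $(\star)$ but has no decomposition.*

The construction adapts the classical fact that the graphic matroid of $K_4$ is not base orderable [1].

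*Proof.* Let $E$ be the edge set of $K_4$, and let $\operatorname{rk}$ be the rank function of its graphic matroid. Partition $E$ into the spanning trees

$$A=\{12,23,34\},\qquad B=\{13,14,24\}.$$

Let $\mathcal P=2^E$, with $P\preceq Q$ if and only if $P\triangle A\subseteq Q\triangle A$. This is a Boolean lattice. The first condition holds with equality. The second holds because membership of each element is monotone along chains of the lattice. Define

$$\pi(P)=\tfrac13\bigl(3+|P\cap B|-\operatorname{rk}(P\triangle A)\bigr).$$

This function is supermodular on the lattice because rank is submodular.

Since $|P\cap B|\le\operatorname{rk}(P\triangle A)\le3$, we have $0\le\pi\le1$. Since $\operatorname{rk}(P\triangle A)\ge|A\setminus P|=3-|P\cap A|$, we have $\pi(P)\le|P|/3$, which is $(\star)$.

Taking $P\triangle A$ to be $\emptyset$, $E$ and the four triangles gives the following values.

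| $P$ | $\pi(P)$ |
|---|---|
| $A$ and $B$ | $1$ |
| $\{34,13\}$ and $\{12,24\}$ | $2/3$ |
| $\{23,34,14,24\}$ and $\{12,23,13,14\}$ | $1$ |

Suppose that $S$ is a decomposition. By the first row, $S$ almost surely consists of one edge of $A$ and one edge of $B$. By the second row, it almost surely contains neither $\{34,13\}$ nor $\{12,24\}$.

If $13\in S$, then $S$ must meet $\{23,34,14,24\}$, so its other edge is $23$. If $24\in S$, then $S$ must meet $\{12,23,13,14\}$, so its other edge is again $23$. These two events are disjoint. Hence $\Pr[23\in S]\ge2/3$, contradicting $\rho_{23}=1/3$. ∎

## References

1. R. A. Brualdi, Comments on bases in dependence structures, *Bull. Austral. Math. Soc.* 1 (1969), 161–167.
2. E. Çela, B. Klinz, S. Lendl, G. J. Woeginger and L. Wulf, A linear time algorithm for linearizing quadratic and higher-order shortest path problems, *IPCO 2023*.
3. M. Dahan, S. Amin and P. Jaillet, Probability distributions on partially ordered sets and network interdiction games, *Math. Oper. Res.* 47 (2022), 458–484.
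4. A. J. Hoffman, A generalization of max flow–min cut, *Math. Programming* 6 (1974), 352–359.
5. A. J. Hoffman and D. E. Schwartz, On lattice polyhedra, in *Combinatorics (Keszthely, 1976)*, North-Holland, 1978, 593–598.
6. J. Matuschke, Decomposition of probability marginals for security games in max-flow/min-cut systems, *Math. Programming* (2025), 611–640; arXiv:2211.04922.
7. J. Matuschke, Decomposing probability marginals beyond affine requirements, *IPCO 2024*; arXiv:2311.03346.
8. A. Schrijver, Supermodular colourings, in *Matroid Theory* (L. Lovász and A. Recski, eds.), North-Holland, 1985, 327–343.
9. D. M. Topkis, Minimizing a submodular function on a lattice, *Oper. Res.* 26 (1978), 305–321.
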